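\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\CT}{\mathsf{CT}_0}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\PL}{\mathcal{PL}}
\newcommand{\IL}{\mathcal{IL}}
\newcommand{\PLS}{\mathcal{PL}_{\Sigma_1}}
\newcommand{\ILS}{\mathcal{IL}_{\Sigma_1}}
\newcommand{\iHs}{\mathsf{iH}_\sigma}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\Hen}{\mathfrak{H}}
\newcommand{\Til}{\mathcal{T}}
\newcommand{\St}{\mathsf{St}}
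\newcommand{\Sw}{\mathsf{Wk}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Prov}{\mathsf{Prov}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\begin{document}
\title{The Interpretability Logic of Heyting Arithmetic\\ is $\Pi_2$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\IL(\HA,U)$ be the set of modal formulas all of whose arithmetical instances are provable in $U$, when $\Box$ is read as provability in Heyting Arithmetic and $A\rhd B$ as ``$\HA+A$ interprets $\HA+B$''. The corresponding logic of Peano Arithmetic is the decidable system $\mathsf{ILM}$. We prove that $\IL(\HA,\HA)$ and $\IL(\HA,\PA)$ are $\Pi_2$-complete and that the truth logic $\IL(\HA,\nat)$ is $\Pi_2$-hard. Hence none of them has a recursively enumerable axiomatization. The proof uses non-trivial interpretations of $\HA$ in itself, which we construct in answer to a question of Visser.

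Under $\Sigma_1$-substitutions the picture is the opposite: $\HA$ proves $(A\rhd B)\lr\Box(A\to B)$, and the three logics are decidable. So the reduction to $\Sigma_1$-substitutions, on which the characterization of the provability logic of $\HA$ is based, has no computable counterpart for interpretability.
\end{abstract}

\tableofcontents

\section{Introduction}
Surveys of provability logic and of interpretability logic can be found in \cite{AB04,BV06} and \cite{Vis98}. We write $\PL(T,U)$ and $\IL(T,U)$ for the provability logic and the interpretability logic of $T$ relative to $U$. A subscript $\Sigma_1$ means that only $\Sigma_1$-sentences are substituted for variables. These results form the background of the present paper:
\begin{enumerate}
\item $\PL(\PA,\PA)=\mathsf{GL}$ \cite{Sol76}.
\item $\IL(\PA,\PA)=\mathsf{ILM}$ \cite{Ber90,Sha88}, and sufficiently strong sound finitely axiomatized classical theories have the logic $\mathsf{ILP}$ \cite{Vis90}. Both logics are decidable \cite{dJV90}. According to the recent preprint \cite{Ned26}, so is the logic common to all reasonable classical theories.
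\item $\PLS(\HA,\HA)$ is the decidable logic $\iHs$ \cite{AM18,VZ19}.
\item $\PLS(\HA,\PA)$ and $\PLS(\HA,\nat)$ are axiomatized and shown decidable in \cite{Moj19}. That paper also reduces many other provability logics to $\PLS(\HA,\nat)$, extending the method of \cite{AM15}.
\item $\PL(\HA,\HA)$ is axiomatized and shown decidable in the preprint \cite{Moj22}, by a reduction to item 3.
\item In the presence of Church's Thesis and Markov's Principle, every interpretation of arithmetic is isomorphic to the identity \cite{McC88}. Visser showed that Church's Thesis with a uniqueness condition is enough \cite{Vis06,Vis16}, and derived from this a principle of $\IL(\HA,\HA)$. This logic is discussed further in \cite[Appendix C.4]{LV18}.
\end{enumerate}
Items 3--5 carry Solovay's theorem over to $\HA$. The natural next question is whether the Berarducci--Shavrukov theorem can be carried over as well: \emph{what is the interpretability logic of $\HA$?} Little has been known about it. In \cite{Vis16} it is left open even whether $\HA$ has a non-trivial interpretation in itself. (The preservativity logic of \cite{Vis02,Iem03} is a different constructive analogue of $\mathsf{ILM}$, and is not our subject.)

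In this paper we show that the question has a negative answer.
\begin{itemize}
\item $\IL(\HA,\HA)$ is $\Pi_2$-complete, and every set between it and $\IL(\HA,\nat)$ is $\Pi_2$-hard (Theorem \ref{thm-main}). This holds whether or not interpretations may have parameters, have several dimensions, or redefine equality. Formulas with two unnested occurrences of $\rhd$ suffice.
\item $\HA$ interprets $\HA+\varphi$ for some sentence $\varphi$ that is not even provable in $\PA$ (Corollary \ref{cor-nontrivial}).
\item Between propositional combinations of $\Sigma_1$-sentences, interpretability over $\HA$ coincides with provable implication (Theorem \ref{thm-sigma}). Together with items 3 and 4, this characterizes the three $\Sigma_1$-interpretability logics of $\HA$ (Corollary \ref{cor-sigma}).
\end{itemize}
Thus the phenomenon found by Vardanyan for predicate provability logic \cite{Var86} occurs over $\HA$ in a propositional logic.

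The proof of the main theorem has three ingredients. First, an interpretation acts on a suitable finite Kripke tree by changing its leaves only. Because of this, a single formula $A^1\rhd A$ can force one list of sentences to behave as the translation of another list. Second, two interpretations generate a grid of leaves, on which the modal formula prescribes a tiling. Third, each red tile in the first column pushes the extension of a fixed sentence one level down an infinite ladder. A sentence of bounded complexity cannot follow it forever. So the formula can be satisfied exactly when there are finitely many red tiles.

Several tools are adapted from earlier work. The slash is Aczel's \cite{Acz68}, and it is the syntactic form of Smory\'nski's operation on Kripke models \cite{Smo73}. Our self-interpretations perform that operation inside $\HA$, on a model built in Feferman's manner \cite{Fef60}. The use of Tennenbaum's argument follows \cite{McC88,Vis06}. Flexible formulas go back to \cite{Mos61,Kri62}, and the tiling problem to \cite{Buc62,Har85}. The ladder is a variant of the Rieger--Nishimura ladder \cite{Nis60}, and the role of the two interpretations resembles that of substitutions in semi-unification \cite{KTU93}.

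\section{Definitions and Preliminaries}
\subsection{Interpretability logics}
The modal language $\mathcal L_\rhd$ is built from variables and $\bot$ by $\wedge,\vee,\to$, a unary $\Box$ and a binary $\rhd$. We put $\neg A:=A\to\bot$ and $\Diamond A:=\neg\Box\neg A$.

The language of arithmetic has $0,\mathsf S,+,\cdot$. When we translate it, we replace these symbols by their graphs in the usual way. Then $\HA$ is axiomatized by the totality axioms, by universal axioms with quantifier-free matrices (including those for equality and functionality), and by induction.

\begin{definition}
A \emph{translation} $K$ consists of a parameter formula $\pi(\vec z)$, a domain formula $\delta(x)$, and formulas for equality and the four graphs. These formulas may contain $\vec z$, and $x$ may stand for a tuple of fixed length. The map $\varphi\mapsto\varphi^K$ commutes with $\bot,\wedge,\vee,\to$ and relativizes both quantifiers to $\delta$. We say that $K$ \emph{interprets} $\HA+\psi$ in $\HA+\varphi$ if the latter theory proves $\exists\vec z\,\pi$, and proves $\forall\vec z\,(\pi\to\chi^K)$ for every axiom $\chi$ of the former. A translation is \emph{simple} if it is one-dimensional, has no parameters, and translates equality as equality.
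\end{definition}

Fix any primitive recursive class of translations which contains the simple ones. For arithmetical sentences, $\varphi\rhd\psi$ is the $\Sigma_3$-sentence saying that some translation in this class interprets $\HA+\psi$ in $\HA+\varphi$. As usual $\Box\varphi$ is $\Prov_\HA(\gn\varphi)$. No result below depends on the choice of the class.

\begin{definition}
A \emph{substitution} $\sigma$ maps variables to arithmetical sentences. It extends to $\mathcal L_\rhd$ by commuting with the connectives and with $\Box$ and $\rhd$. We put
\[
\IL(\HA,U):=\{A\in\mathcal L_\rhd : U\vdash\sigma(A)\text{ for every }\sigma\},
\]
where $U=\nat$ stands for true arithmetic. Allowing only substitutions with $\Sigma_1$ values gives $\ILS(\HA,U)$. The $\rhd$-free parts of these logics are $\PL(\HA,U)$ and $\PLS(\HA,U)$.
\end{definition}

\subsection{Preliminaries from Arithmetic}
Let $\HA_n$ consist of a fixed finite fragment of $\HA$, sufficient for syntax and $\Sigma_1$-completeness, together with the axioms of code at most $n$. Let $\PA_n$ be its classical version. The next three lemmas are standard, and their proofs can be formalized in $\PA$.

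\begin{lemma}\label{lem-friedman}
If $\psi$ is a $\Sigma_3$-formula, $S$ is a $\Sigma_1$-formula and $\PA\vdash\psi\to S$, then $\HA\vdash\psi\to S$.
\end{lemma}
\begin{proof}
Apply the negative translation with $S$ in the role of $\bot$ \cite{Fri78}. The translation of a $\Delta_0$-formula $\chi$ is equivalent to $\chi\vee S$. Hence $\psi$ implies its translation, and the translation of $S$ implies $S$.
\end{proof}

\begin{lemma}\label{lem-reflection}
For every $n$ and $\varphi(x)$ we have $\HA\vdash\forall x\,(\Prov_{\HA_n}(\gn{\varphi(\dot x)})\to\varphi(x))$. The same holds for $\PA$ and $\PA_n$, and with several variables.
\end{lemma}
\begin{proof}
See \cite{Tro73,Vis02} for $\HA$ and \cite{HP93} for $\PA$.
\end{proof}

Let $K$ interpret $\HA$ in $\HA+\varphi$. Let $\nu(a,x)$ say that $x$ is $K$-equal to the last term of a sequence of $a+1$ elements of $\delta$, which starts with a $K$-zero and proceeds by $K$-successors. We write $\underline a$ for such an $x$, and
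\[
\chi^K[\vec a]:=\exists\vec x\,\Big(\bigwedge_i\nu(a_i,x_i)\wedge\chi^K(\vec x)\Big).
\]

\begin{lemma}\label{lem-numerals}
The following are provable in $\HA+\varphi+\pi(\vec z)$.
\begin{enumerate}
\item For every $a$, the element $\underline a$ exists and is unique up to $K$-equality. Hence $\chi\mapsto\chi^K[\vec a]$ commutes with the propositional connectives.
\item $a\mapsto\underline a$ is an embedding of the numbers onto an initial segment of $K$.
\item $S(\vec a)\to S^K[\vec a]$, for every $\Sigma_1$-formula $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items 1 and 2 are proved by induction in $\HA$. By item 2 and the decidability of $\Delta_0$-formulas, $\chi(\vec a)\lr\chi^K[\vec a]$ is provable for every $\Delta_0$-formula $\chi$. Item 3 follows.
\end{proof}

\begin{lemma}[\cite{Mos61,Kri62}]\label{lem-exclusive}
Let $W\supseteq\PA$ be consistent and recursively enumerable. For every $r$ there are $\Sigma_1$-sentences $S_1,\dots,S_r$, each consistent with $W$, such that $\HA\vdash\neg(S_i\wedge S_j)$ for $i\ne j$.
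\end{lemma}
\begin{proof}
By the recursion theorem, take a program which searches for a $W$-proof of some $\neg S_j$ and outputs the first $j$ found, where $S_j$ says that this program outputs $j$. If it found such a $j$, then $W$ would prove both $S_j$ and $\neg S_j$.
\end{proof}

\subsection{Tilings}
A \emph{tiling system} $\Til$ consists of a finite set $D$ of tiles, relations $H,V\subseteq D^2$, a tile $\ta_0$, and a set of \emph{red} tiles. A \emph{tiling} is a map $\tau:\omega^2\to D$ such that, for all $i,j$,
\[
\tau(0,0)=\ta_0,\qquad(\tau(i,j),\tau(i+1,j))\in H,\qquad(\tau(i,j),\tau(i,j+1))\in V.
\]
Its \emph{first column} is $j\mapsto\tau(0,j)$. Let $W_e$ be the $e$-th recursively enumerable set.

\begin{lemma}\label{lem-tiling}
From $e$ one can compute a system $\Til_e$ with exactly one tiling. This tiling is primitive recursive, its red tiles all lie in the first column, and there are infinitely many of them iff $W_e$ is infinite.
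\end{lemma}
\begin{proof}
Take a non-halting deterministic machine with a one-way infinite tape, started on the leftmost cell of a blank tape. It enumerates $W_e$, and for each new element it visits the leftmost cell once in a special state. Let $c(i,j)$ be the content of cell $i$ at time $j$, including the state if the cell is scanned, and let $c(-1,j):=\#$. There is a finite function $\lambda$ with $c(i,j+1)=\lambda(c(i-1,j),c(i,j),c(i+1,j))$.

The tiles are the tuples $(x,y,z,\epsilon)$ of three contents and a bit, where $y,z\ne\#$, and $z$ is blank if $\epsilon=0$. The relation $H$ consists of the pairs $(x,y,z,\epsilon),(y,z,z',\epsilon)$. The relation $V$ consists of the pairs $(x,y,z,\epsilon),(x',\lambda(x,y,z),z',1)$ in which $x'=\#$ iff $x=\#$. Let $\ta_0:=(\#,c(0,0),\text{blank},0)$. A tile is red if $x=\#$ and $y$ carries the special state. By induction on $j$, the only tiling has $(c(i-1,j),c(i,j),c(i+1,j),\min(j,1))$ at $(i,j)$.
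\end{proof}

\section{Interpretations of $\HA$ in itself}
The interpretations of this section have the ordinary numbers as elements, and acquire nonstandard elements if a certain sentence $F$ holds. They do not need to decide $F$. When $F$ holds, they also change a hidden state in a prescribed way.

\begin{theorem}\label{thm-self}
Let $E$ be a conjunction of $\Pi_1$- and $\Sigma_1$-sentences, let $U:=\PA+E$, and let $g_1,g_2$ be primitive recursive functions. There are a formula $\St(x)$, a sentence $F$ and simple interpretations $K_1,K_2$ of $\HA$ in $\HA$ with the following properties, for $d=1,2$.
\begin{enumerate}
\item $U\vdash F$, and $\HA\vdash F\to E\wedge\exists!x\,\St(x)$.
\item $\HA\vdash F\to\varphi^{K_d}$ for every sentence $\varphi$ provable in $U$.
\item $\HA\vdash F\wedge\St(x)\to\St^{K_d}[g_d(x)]$.
\item $\HA\vdash\neg F\to(\varphi\lr\varphi^{K_d})$ for every sentence $\varphi$.
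\item $\HA\vdash S^{K_d}\to S\vee F$ for every $\Sigma_1$-sentence $S$.
\item If $S$ is a $\Sigma_1$-sentence and $U+S$ is consistent, then so is $U+S+\St(0)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The state.} Let $U_n:=\PA_n+E$. By diagonalization, let $\St(x)$ express the following. If some $U_n$ refutes a sentence $\St(\dot y)$, take the least such $n$ and the least such refutation in $U_n$; then $x$ is the number $y$ of this refutation. Otherwise $x=0$. Clearly $\PA\vdash\exists!x\,\St(x)$. We claim that for each $n$
\begin{equation}\label{eq-flexible}
\HA\vdash E\to\forall y\,\Con(U_n+\St(\dot y)).
\end{equation}
By Lemma \ref{lem-friedman} we may reason in $U$. If $U_n$ refutes some $\St(\dot y)$, then it refutes $\St(\dot x)$ for the $x$ with $\St(x)$. This contradicts Lemma \ref{lem-reflection}, and the claim follows.

If $U_n\vdash S\to\neg\St(0)$, then by formalized $\Sigma_1$-completeness $U+S$ proves that $U_n+\St(0)$ is inconsistent. So \eqref{eq-flexible} gives item 6.

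\emph{The sentence $F$.} Reason in $U$, and let $x$ be the number with $\St(x)$. Consider the union of those theories $U_n+\St(\dot y)$ that are consistent, where $y=g_d(x)$. By \eqref{eq-flexible} it includes the one with $n=0$. Add infinitely many constants, declared distinct from each other and from all numerals. The resulting theory is definable and consistent. By the arithmetized completeness theorem \cite{Fef60,HP93} it has a definable model $\Hen_d$ with a definable satisfaction relation $\Sat_d$. This model has infinitely many nonstandard elements. After renumbering, we may therefore assume that its universe is the set of all numbers, that its equality is identity, and that the $a$-th numeral denotes $2a$.

Let $F$ be the conjunction, for $d=1,2$, of the following finitely many theorems of $U$.
\begin{enumerate}
\item[(F1)] $E$ and $\exists!x\,\St(x)$.
\item[(F2)] The graphs of $\Hen_d$ are graphs of total functions. The relation $\Sat_d$ obeys excluded middle and Tarski's clauses for atomic formulas and for each of $\bot,\wedge,\vee,\to,\forall,\exists$.
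\item[(F3)] $\forall\vec a\,(R^{\Hen_d}(2\vec a)\lr R(\vec a))$, for each of the four graphs $R$.
\item[(F4)] For all $x,y,n$: if $\St(x)$, $y=g_d(x)$ and $\Con(U_n+\St(\dot y))$, then $\Hen_d$ satisfies the axioms of $U_n$, and satisfies $\St$ at the element $2y$.
\end{enumerate}
Item 1 is now clear. By (F2) and induction on $\varphi$, the theory $\HA+F$ proves $\varphi^{\Hen_d}(\vec x)\lr\Sat_d(\gn\varphi,\vec x)$, and hence proves excluded middle for $\varphi^{\Hen_d}$. By (F1), (F4) and \eqref{eq-flexible}, it proves $\varphi^{\Hen_d}$ for every axiom $\varphi$ of $U$, and so for every theorem of $U$. It also proves $\St(x)\to\St^{\Hen_d}(2g_d(x))$.

\emph{The interpretations.} Define $K=K_d$ by
\begin{align*}
\delta(x)&:=(x\text{ is even})\vee F,\\
R^K(\vec x)&:=\big(\text{all $x_i$ are even}\wedge R(\vec x/2)\big)\vee\big(F\wedge R^{\Hen_d}(\vec x)\big).
\end{align*}
By (F3), $\HA$ proves $R^K(2\vec a)\lr R(\vec a)$, and proves that under $F$ every $\varphi^K$ is equivalent to $\varphi^{\Hen_d}$. This gives item 2.

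We verify the axioms of $\HA$ in $K$, reasoning in $\HA$. Given finitely many elements of $\delta$, either $F$ holds or all of them are even. In the first case every translated axiom holds. In the second case, the instances of the universal and totality axioms at these elements follow from $R^K(2\vec a)\lr R(\vec a)$.

For induction, assume the translated premises of the axiom for $\varphi$, with arbitrary parameters from $\delta$, and let $x\in\delta$. If $F$ holds, the translated axiom is available and gives $\varphi^K(x)$. If $x$ is even, we use $\forall a\,\varphi^K(2a)$, which follows from the premises by induction on $a$. So $K$ interprets $\HA$ in $\HA$.

We have $\underline a=2a$, so item 3 holds. Under $\neg F$, the map $a\mapsto2a$ is an isomorphism onto $K$, which gives item 4. For item 5, let $S=\exists y\,S_0(y)$ with $S_0\in\Delta_0$, and take a witness for $S^K$. Either $F$ holds, or the witness is some $2b$. In the latter case $\neg S_0(b)$ is impossible by Lemma \ref{lem-numerals}, so $S_0(b)$ holds.
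\end{proof}

We shall often use the fact that a negated formula may be proved in $\HA$ by distinguishing the cases $F$ and $\neg F$.

\begin{corollary}\label{cor-nontrivial}
There is a sentence $\varphi$ such that $\PA\nvdash\varphi$ and $\HA$ simply interprets $\HA+\varphi$. In particular, $\HA$ has an interpretation in itself which is not definably isomorphic to the identity.
\end{corollary}
\begin{proof}
Take $E:=\top$, let $g_1,g_2$ be constantly $1$, and put $\varphi:=\neg(F\wedge\St(0))$. By items 1 and 6, $\PA\nvdash\varphi$. The sentence $\varphi^{K_1}$ is a negation. Under $F$ it follows from items 1--3, since in $K_1$ the unique state is $1$. Under $\neg F$ it follows from item 4.
\end{proof}

\section{Interpretations and the slash}\label{sec-slash}
We now study arbitrary interpretations.

\begin{convention}
In this section, in Subsection \ref{sec-sub-til} and in the proof of Theorem \ref{thm-sigma} we reason in $\ACA$. This theory is conservative over $\PA$ and proves the completeness theorem \cite{Sim09}. Formulas, proofs and finite trees are understood in its sense, and a model always comes with its satisfaction relation.
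\end{convention}

\subsection{Theories over a model}
Let $\N\models\PA$. An \emph{$\N$-sentence} is a sentence with constants for elements of $\N$.

\begin{definition}\label{def-theory}
An \emph{$\N$-theory} is a set $\Gamma$ of $\N$-sentences such that:
\begin{enumerate}
\item $\Gamma$ is consistent and closed under intuitionistic deduction, and contains $\HA$ and all $\Sigma_1$ $\N$-sentences true in $\N$;
\item for each formula $\varphi(\vec x)$, the set $\{\vec a:\varphi(\vec a)\in\Gamma\}$ is definable in $\N$, with parameters.
\end{enumerate}
It is \emph{enumerable} if all these sets are $\Sigma_1$-definable. It is \emph{tame} if it is included in an enumerable $\N$-theory.
\end{definition}

A finite non-empty intersection of $\N$-theories is an $\N$-theory. If $\N\models\Diamond\chi$, then
\[
\{\varphi(\vec a):\N\models\Prov_\HA(\gn{\chi\to\varphi(\dot{\vec a})})\}
\]
is an enumerable $\N$-theory. We call it the theory \emph{generated} by $\chi$.

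\begin{definition}
The \emph{slash} $\Gamma'$ of an $\N$-theory $\Gamma$ is defined as follows.
\begin{itemize}
\item An atomic sentence is in $\Gamma'$ iff it is true in $\N$, and $\bot\notin\Gamma'$.
\item $\varphi\wedge\psi\in\Gamma'$ iff both conjuncts are in $\Gamma'$.
\item $\varphi\vee\psi\in\Gamma'$ iff one of the disjuncts is in $\Gamma'$.
\item $\exists x\,\varphi\in\Gamma'$ iff $\varphi(a)\in\Gamma'$ for some $a\in\N$.
\item $(\varphi\to\psi)\in\Gamma'$ iff it is in $\Gamma$, and $\varphi\in\Gamma'$ implies $\psi\in\Gamma'$.
\item $\forall x\,\varphi\in\Gamma'$ iff it is in $\Gamma$, and $\varphi(a)\in\Gamma'$ for all $a\in\N$.
\end{itemize}
\end{definition}

So $\Gamma'$ is the theory of a new root $\N$ placed beneath the Kripke models of $\Gamma$.

There is no difficulty about the existence of such sets in $\ACA$. An $\N$-theory is given by a function which assigns to each $\varphi$ a definition over $\N$ as in Definition \ref{def-theory}(2). Intersection, slash and the translation defined below transform these functions by primitive recursion on $\varphi$. Membership is then read off from the satisfaction relation of $\N$. Thus all theories and families of theories that we use exist, and all our inductions are arithmetical.

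\begin{lemma}\label{lem-slash}
$\Gamma'$ is an $\N$-theory included in $\Gamma$. A $\Sigma_1$ $\N$-sentence is in $\Gamma'$ iff it is true in $\N$. A negation is in $\Gamma'$ iff it is in $\Gamma$. All this remains true if $\HA$ is replaced by some $\HA_n$ in Definition \ref{def-theory}.
\end{lemma}
\begin{proof}
This is the usual argument \cite{Acz68,Smo73}. Induction on formulas gives $\Gamma'\subseteq\Gamma$ and definability, and shows that for $\Delta_0$-sentences membership in $\Gamma'$ is truth in $\N$. Induction on derivations gives closure under deduction.

The basic axioms are immediate. Consider an induction axiom which lies in $\Gamma$, and suppose that its premises are in $\Gamma'$. The set $\{a:\varphi(a)\in\Gamma'\}$ is definable and inductive, so it is all of $\N$. Also $\forall x\,\varphi\in\Gamma$. Hence $\forall x\,\varphi\in\Gamma'$.

Finally, if $\neg\varphi\in\Gamma$, then $\varphi\notin\Gamma'$ by consistency, and so $\neg\varphi\in\Gamma'$.
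\end{proof}

\subsection{The commutation theorem}
Let $K$ interpret $\HA+\psi_1$ in $\HA+\psi_0$, and fix values $\vec c\in\N$ for its parameters. An $\N$-theory $\Gamma$ \emph{supports} $K$ if it contains $\psi_0$ and $\pi(\vec c)$. In this case put
\[
\Gamma^K:=\{\varphi(\vec a):\varphi^K[\vec a]\in\Gamma\}.
\]
By Lemma \ref{lem-numerals}, $\Gamma^K$ is an $\N$-theory which contains $\psi_1$ and every $\Sigma_1$-sentence of $\Gamma$. It is enumerable if $\Gamma$ is. The operation $\Gamma\mapsto\Gamma^K$ commutes with intersections.

\begin{lemma}\label{lem-tennenbaum}
Let $\Gamma$ be tame and let $\Gamma'$ support $K$. If $\delta(y)\in\Gamma'$, where $y$ is a tuple from $\N$, then $\nu(a,y)\in\Gamma'$ for some $a\in\N$.
\end{lemma}
\begin{proof}
Suppose not. Then $\exists a\,\nu(a,y)\notin\Gamma'$. The order of $K$ satisfies trichotomy and the numerals form an initial segment. So the disjunction property of $\Gamma'$ gives $(\underline a<_Ky)\in\Gamma'$ for every $a\in\N$.

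Let $\eta(x,u)$ say that machine $x$ on input $x$ has a halting computation with output $0$ and code below $u$. Put $X:=\{a:\eta^K(\underline a,y)\in\Gamma'\}$. Since $\HA\vdash\eta\vee\neg\eta$, we have $\neg\eta^K(\underline a,y)\in\Gamma'$ for $a\notin X$. Let $\Lambda\supseteq\Gamma$ be enumerable. As $\Lambda$ is consistent,
\[
a\in X\iff\eta^K(\underline a,y)\in\Lambda,\qquad
a\notin X\iff\neg\eta^K(\underline a,y)\in\Lambda.
\]
So $X$ is $\Delta_1$ in $\N$, and its characteristic function is computed in $\N$ by some machine $e\in\N$.

If $e\notin X$, then machine $e$ on input $e$ has a computation $b\in\N$ with output $0$. By Lemma \ref{lem-numerals} and $\underline b<_Ky$, we get $\eta^K(\underline e,y)\in\Gamma'$. Thus $e\in X$. If $e\in X$, then the output is $1$. By Lemma \ref{lem-numerals} and the uniqueness of outputs in $K$, we get $\neg\eta^K(\underline e,y)\in\Gamma'$. Thus $e\notin X$. Both cases are contradictory.
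\end{proof}

\begin{theorem}\label{thm-commute}
If $\Gamma$ is tame and $\Gamma'$ supports $K$, then $(\Gamma')^K=(\Gamma^K)'$.
\end{theorem}
\begin{proof}
We show by induction on $\varphi$ that $\varphi(\vec a)$ belongs to both sides or to neither. By the existence property of $\Gamma'$, choose $\vec y$ in $\N$ with $\nu(a_i,y_i)\in\Gamma'$. Then $\varphi^K[\vec a]$ and $\varphi^K(\vec y)$ are equivalent in $\Gamma'$ and in $\Gamma$. We suppress $\vec a$ and $\vec y$.

Both sides are $\N$-theories, so they contain exactly the true atomic sentences. The cases of $\bot,\wedge,\vee$ are immediate.

The sentence $\varphi^K\to\psi^K$ is in $\Gamma'$ iff $(\varphi\to\psi)\in\Gamma^K$ and $\varphi\in(\Gamma')^K$ implies $\psi\in(\Gamma')^K$. By the induction hypothesis, this says $(\varphi\to\psi)\in(\Gamma^K)'$.

The sentence $(\exists x\,\varphi)^K$ is in $\Gamma'$ iff $\varphi^K(y)\in\Gamma'$ for some $y$ with $\delta(y)\in\Gamma'$. The sentence $(\forall x\,\varphi)^K$ is in $\Gamma'$ iff it is in $\Gamma$ and $\varphi^K(y)\in\Gamma'$ for all $y$ with $\delta(y)\in\Gamma'$. By Lemma \ref{lem-tennenbaum}, these $y$ are exactly those with $\nu(a,y)\in\Gamma'$ for some $a\in\N$, and every $a$ occurs. So both conditions can be restated in terms of $\varphi(a)\in(\Gamma')^K$, and the induction hypothesis applies.
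\end{proof}

\section{Relative interpretability logics for $\HA$}
\subsection{The modal formulas}
Fix a tiling system $\Til$. The \emph{basic variables} are
\[
f,\ h,\ w,\ e_0,\ e_1,\ p_1,\ p_2,\ p_3,\ \text{ and }\ t_\ta\ (\ta\in D).
\]
List them as $v_1,\dots,v_\ell$. Each $v_i$ has two copies $v_i^1,v_i^2$, which are further variables. For a formula $B$ and $d=1,2$, we obtain $B^d$ by replacing each $v_i$ with $v_i^d$. The intention is that $v_i^d$ is the translation of $v_i$ under an interpretation $K_d$.

Let $r:=2\ell+5$, and take further variables $q_1,\dots,q_r$. Put
\[
\kappa:=\neg\Box\bot,\qquad\mu_j:=\Box q_j,\qquad
\theta_j(B):=\big(\neg\mu_j\to(B\wedge\neg\mu_5)\big)\to(\mu_j\vee\neg\mu_j).
\]
For $1\le i\le\ell$ let $B_{2i+4}:=v_i$ and $B_{2i+5}:=\theta_4(v_i)$. Define
\[
A:=\kappa\wedge\bigwedge_{j=6}^r\theta_j(B_j),\qquad
G:=\bigwedge_{k=1}^3\Diamond(\kappa\wedge\mu_k\wedge e_0)\wedge\bigwedge_{j=4}^r\Diamond(\kappa\wedge\mu_j).
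\]
From now on $k$ ranges over $\{1,2,3\}$, and $k',k''$ are the other two members of this set. Let $P_{\ta,k}$ be $p_k\to(p_{k'}\vee p_{k''})$ if $\ta$ is red, and $p_k$ otherwise. Let $C$ be the conjunction of:
\begin{enumerate}
\item[(C1)] $\mu_i\wedge\mu_j\to\Box\bot$, for $1\le i<j\le r$;
\item[(C2)] $f\to f^1\wedge f^2$,\quad $h\to h^1\wedge h^2$,\quad $w\to w^1\wedge w^2$;
\item[(C3)] $e_0\to f\wedge t_{\ta_0}\wedge e_1^1$;
\item[(C4)] $\neg(f\wedge t_\ta\wedge t_\tb)$, for $\ta\ne\tb$;
\item[(C5)] $\neg\neg e_0\to h\wedge\bigwedge_k(p_k\lr\neg\mu_k)$;
\item[(C6)] $\neg\neg\big((e_0\wedge\mu_1)\vee(e_1\wedge\mu_2)\big)\to w$;
\item[(C7)] $w\to\bigvee_{(\ta,\tb)\in H}\big((\mu_1\to t_\ta)\wedge(\mu_2\to t_\tb)\big)$;
\item[(C8)] $h\to\bigvee_{(\ta,\tb)\in V}\big(t_\ta\wedge t_\tb^2\wedge\bigwedge_k(p_k^2\lr P_{\ta,k})\big)$.
\end{enumerate}
Superscripts here always denote copies. Finally,
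\[
\Psi_\Til:=\Box C\wedge(A^1\rhd A)\wedge(A^2\rhd A)\wedge\Diamond G.
\]

\subsection{From substitutions to tilings}\label{sec-sub-til}
Fix a substitution $\sigma$, and identify modal formulas with their images under $\sigma$. We reason in $\ACA$ and assume $\Psi_\Til$.

For $d=1,2$, let $K_d$ interpret $\HA+A$ in $\HA+A^d$. By $\Diamond G$ and Lemma \ref{lem-friedman}, the theory $\PA+G$ is consistent. Let $\N$ be a model of it. By $\Box C$, every $\N$-theory contains $C$.

A \emph{leaf of colour $j$} is an enumerable $\N$-theory containing $\kappa\wedge\mu_j$. By (C1) it contains $\neg\mu_i$ for all $i\ne j$. Since $\N\models G$, we have the following leaves: $\Lambda_k$, generated by $\kappa\wedge\mu_k\wedge e_0$, for $k\le3$; and $\Lambda_j$, generated by $\kappa\wedge\mu_j$, for $4\le j\le r$.

A \emph{tree} is a leaf or a pair $\langle s,s'\rangle$ of trees. Subtrees of the second kind are its \emph{inner nodes}. Its \emph{colours} are the colours of its leaves. Define
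\[
\Th(\Lambda):=\Lambda,\qquad\Th\langle s,s'\rangle:=(\Th(s)\cap\Th(s'))',
\]
and write $s\Vdash\varphi$ for $\varphi\in\Th(s)$. The following facts come from the definition of the slash and Lemma \ref{lem-slash}.
\begin{itemize}
\item $\Th(s)$ is a tame $\N$-theory, included in the theory of each subtree.
\item At inner nodes, $\wedge,\vee,\exists$ are evaluated locally.
\item $s\Vdash\varphi\to\psi$ iff all leaves of $s$ contain this sentence and every inner node of $s$ that forces $\varphi$ forces $\psi$.
\item $s\Vdash\forall x\,\varphi$ iff all leaves of $s$ contain this sentence and every inner node of $s$ forces every $\varphi(a)$.
\item $s$ forces a negation iff all its leaves contain it. In particular $s\Vdash\kappa$, and $s\Vdash\neg\mu_j$ iff $j$ is not a colour of $s$.
\end{itemize}

\begin{lemma}\label{lem-test}
Let $\varphi$ be a sentence and let $j\ne5$ not be a colour of the tree $s$.
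\begin{enumerate}
\item $s\Vdash\theta_j(\varphi)$.
\item If $5$ is not a colour of $s$, and $\Lambda$ is a leaf of colour $j$, then
\[
\langle s,\Lambda\rangle\Vdash\theta_j(\varphi)\iff s\nVdash\varphi.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 holds because $s\Vdash\neg\mu_j$. For item 2, note that both $s$ and $\Lambda$ force $\mu_j\vee\neg\mu_j$, while $\langle s,\Lambda\rangle$ forces neither disjunct. So $\langle s,\Lambda\rangle$ forces $\theta_j(\varphi)$ iff it does not force $\neg\mu_j\to(\varphi\wedge\neg\mu_5)$. Since it does not force $\neg\mu_j$, it forces this implication iff both $s$ and $\Lambda$ do. The leaf $\Lambda$ does, and $s$ does iff $s\Vdash\varphi$.
\end{proof}

The next lemma is needed only if $K_d$ has parameters. It is the reason for the occurrence of $\mu_5$ in $\theta_j$.

\begin{lemma}\label{lem-parameters}
The parameters of $K_d$ can be chosen in $\N$ so that every $\N$-theory containing $A^d$ supports $K_d$.
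\end{lemma}
\begin{proof}
Choose $n$ with $\HA_n\vdash A^d\to\exists\vec z\,\pi$. Let $\Theta$ be the set of all $\varphi(\vec a)$ such that $\N\models\Prov_{\HA_n}(\gn{A^d\to\varphi(\dot{\vec a})})$. By (C1), $\HA\vdash\kappa\wedge\mu_5\to A^d$, so $\Theta\subseteq\Lambda_5$. Thus $\Theta$ is an $\N$-theory in the sense of $\HA_n$.

For $j\ge6$, the leaf $\Lambda_5$ contains $\neg\mu_j$ and $\mu_5$. Hence the antecedent of $\theta_j(B_j^d)$ is not in $\Lambda_5$, and so it is not in $\Theta'$. It follows that $A^d\in\Theta'$. By Lemma \ref{lem-slash}, $\exists\vec z\,\pi\in\Theta'$, and so $\pi(\vec c)\in\Theta$ for some $\vec c\in\N$.

Now $\Prov_{\HA_n}(\gn{A^d\to\pi(\dot{\vec c})})$ is a $\Sigma_1$-sentence true in $\N$, so it lies in every $\N$-theory. By Lemma \ref{lem-reflection}, so does $A^d\to\pi(\vec c)$.
\end{proof}

Fix such parameters. If $s\Vdash A^d$, let $s^{K_d}$ be the result of replacing each leaf $\Lambda$ of $s$ by $\Lambda^{K_d}$. This is a leaf of the same colour, because $\kappa$ is a conjunct of $A$ and $\mu_j$ is $\Sigma_1$. By Theorem \ref{thm-commute} and induction on $s$,
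\begin{equation}\label{eq-tree}
\Th(s^{K_d})=\Th(s)^{K_d},\qquad\text{and in particular}\qquad s^{K_d}\Vdash A.
\end{equation}
By Lemma \ref{lem-test}(1), this applies to every tree with colours in $\{1,2,3,4\}$. Call a tree \emph{plain} if its colours are in $\{1,2,3\}$.

\begin{lemma}\label{lem-transfer}
For every plain tree $s$ and every basic variable $v_i$,
\[
s\Vdash v_i^d\iff s^{K_d}\Vdash v_i.
\]
\end{lemma}
\begin{proof}
Write $K$ for $K_d$. We first show, for $j\ge6$ and any tree $s$ with colours in $\{1,2,3,4\}$, that
\begin{equation}\label{eq-half}
s\nVdash B_j^d\quad\Longrightarrow\quad s^K\nVdash B_j.
\end{equation}
Suppose $s\nVdash B_j^d$. Then $\langle s,\Lambda_j\rangle$ forces $\theta_j(B_j^d)$ by Lemma \ref{lem-test}(2). It also forces $\kappa$, and the other conjuncts of $A^d$ by Lemma \ref{lem-test}(1). By \eqref{eq-tree}, $\langle s^K,\Lambda_j^K\rangle$ forces $A$, and hence $\theta_j(B_j)$. By Lemma \ref{lem-test}(2) again, $s^K\nVdash B_j$.

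Now let $s$ be plain. The case $j=2i+4$ of \eqref{eq-half} is the implication from right to left. If $s\Vdash v_i^d$, then $\langle s,\Lambda_4\rangle\nVdash\theta_4(v_i^d)$. The case $j=2i+5$ gives $\langle s^K,\Lambda_4^K\rangle\nVdash\theta_4(v_i)$, and therefore $s^K\Vdash v_i$.
\end{proof}

The \emph{ladder} over three leaves $L_{0,1},L_{0,2},L_{0,3}$ is the family of trees
\[
L_{m+1,k}:=\langle L_{m,k'},L_{m,k''}\rangle.
\]
We say that the position $(m,l)$ \emph{sees} $(m',k)$ if the latter is reached by unfolding this definition zero or more times. This happens iff $(m,l)=(m',k)$, or $m=m'+1$ and $l\ne k$, or $m\ge m'+2$. The \emph{depth} of a formula is the maximal nesting of $\to$ and $\forall$ in it.

\begin{lemma}\label{lem-depth}
In any ladder, an $\N$-sentence of depth at most $n$ is forced either by all or by none of the trees $L_{m,l}$ with $m\ge2n+1$.
\end{lemma}
\begin{proof}
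Use induction on the sentence. These trees are inner nodes, so the cases of atoms, $\wedge$, $\vee$ and $\exists$ are clear.

Let $\varphi\to\psi$ have depth at most $n$, and let $m\ge2n+1$. By the induction hypothesis, $\varphi$ and $\psi$ behave in the same way at all positions of level at least $2n-1$. The position $(m,l)$ sees every position of level at most $2n-1$. Hence $L_{m,l}\Vdash\varphi\to\psi$ iff all three leaves contain this sentence and every inner node of the whole ladder that forces $\varphi$ forces $\psi$. This condition does not depend on $(m,l)$. The case of $\forall$ is the same.
\end{proof}

\begin{theorem}\label{thm-sub-til}
Let $n$ be the depth of $\sigma(p_1)$. Then $\ACA+\sigma(\Psi_\Til)$ proves that $\Til$ has a tiling with at most $2n$ red tiles in its first column.
\end{theorem}
\begin{proof}
For a plain tree $s$, let $s^{i,j}$ be obtained by applying $K_1$ to $s$ first, $i$ times, and then $K_2$, $j$ times. Note that
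\[
(s^{1,0})^{i,j}=s^{i+1,j}\qquad\text{and}\qquad(s^{i,j})^{K_2}=s^{i,j+1}.
\]
By (C2) and Lemma \ref{lem-transfer}, if $s$ forces one of $f,h,w$, then so does every $s^{i,j}$. By (C3), every $\Lambda_k^{i,j}$ therefore contains $f$. By (C4) it contains at most one $t_\ta$.

Let $(L_{m,l})$ be the ladder over $\Lambda_1,\Lambda_2,\Lambda_3$. All its members force $\neg\neg e_0$. By (C5) they force $h$, and hence so do all $L_{m,l}^{i,j}$.

\emph{The vertical condition.} The inner node $L_{2,1}^{i,j}$ has all three $\Lambda_k^{i,j}$ among its leaves. By (C8) it forces $t_\ta\wedge t_\tb^2$ for some $(\ta,\tb)\in V$. Define $\tau(i,j):=\ta$. This is the unique tile with $t_\ta\in\Lambda_k^{i,j}$, for each $k$. By Lemma \ref{lem-transfer}, $t_\tb\in\Lambda_k^{i,j+1}$, so $\tau(i,j+1)=\tb$. By (C3), $\tau(0,0)=\ta_0$.

\emph{The horizontal condition.} By (C3) and Lemma \ref{lem-transfer}, $e_1\in\Lambda_2^{1,0}$. So $s:=\langle\Lambda_1,\Lambda_2^{1,0}\rangle$ forces the antecedent of (C6), and hence forces $w$. Therefore
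\[
s^{i,j}=\langle\Lambda_1^{i,j},\Lambda_2^{i+1,j}\rangle\Vdash w.
\]
By (C7) there is $(\ta,\tb)\in H$ with $t_\ta\in\Lambda_1^{i,j}$ and $t_\tb\in\Lambda_2^{i+1,j}$. Thus $\tau$ is a tiling.

\emph{The red tiles.} Let $\rho_j$ be the number of $j'<j$ with $\tau(0,j')$ red. We show by induction on $j$ that for all $m,l,k$
\begin{equation}\label{eq-count}
L_{m,l}^{0,j}\Vdash p_k\iff(m,l)\text{ does not see }(\rho_j,k).
\end{equation}
For $j=0$ this follows from (C5), since $L_{m,l}\Vdash\neg\mu_k$ iff $(m,l)$ does not see $(0,k)$.

Assume \eqref{eq-count} for $j$, and let $\ta:=\tau(0,j)$. Apply (C8) at $L_{m+2,1}^{0,j}$. The disjunct forced there belongs to the tile $\ta$, by the uniqueness noted above. So the subtree $L_{m,l}^{0,j}$ forces $p_k^2\lr P_{\ta,k}$. By Lemma \ref{lem-transfer},
\[
L_{m,l}^{0,j+1}\Vdash p_k\iff L_{m,l}^{0,j}\Vdash P_{\ta,k}.
\]
If $\ta$ is not red, we are done. Suppose that it is red. A leaf sees only itself, so it contains $p_{k'}$ or $p_{k''}$, and hence contains $P_{\ta,k}$. So $P_{\ta,k}$ fails at $(m,l)$ iff $(m,l)$ sees an inner position which sees $(\rho_j,k')$ and $(\rho_j,k'')$ but not $(\rho_j,k)$. The only such position is $(\rho_j+1,k)$. This proves \eqref{eq-count} for $j+1$.

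By \eqref{eq-count}, in the ladder over the leaves $\Lambda_k^{0,j}$ the sentence $p_1$ is forced at $(\rho_j,2)$ and is not forced at $(\rho_j,1)$. By Lemma \ref{lem-depth}, $\rho_j\le2n$ for every $j$.
\end{proof}

\subsection{From tilings to substitutions}
We now return to ordinary informal reasoning.

\begin{theorem}\label{thm-til-sub}
If $\Til$ has a primitive recursive tiling with finitely many red tiles, then $\nat\models\sigma(\Psi_\Til)$ for some substitution $\sigma$.
\end{theorem}
\begin{proof}
Let $\tau$ be such a tiling, with $M$ red tiles. Identify pairs $s=(i,j)$ with numbers, so that $(0,0)$ is $0$. Put $g_1(i,j):=(i+1,j)$ and $g_2(i,j):=(i,j+1)$. Let $\rho(i,j)$ be the number of $j'<j$ with $\tau(i,j')$ red. Call $s$ \emph{good} if
\[
(\tau(s),\tau(g_1s))\in H,\qquad(\tau(s),\tau(g_2s))\in V,\qquad\rho(s),\rho(g_2s)\le M.
\]
Let $Q$ be the true $\Pi_1$-sentence saying that every $s$ is good.

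Apply Lemma \ref{lem-exclusive} to the sound theory $W:=\PA+\kappa+Q$, and put $\sigma(q_j):=S_j$. Again we identify modal formulas with their images. Then $\HA$ proves (C1). Each $\mu_j$ is consistent with $W$, since $S_j$ implies $\mu_j$. Apply Theorem \ref{thm-self} to $g_1,g_2$ and
\[
E:=\kappa\wedge Q\wedge(\mu_1\vee\mu_2\vee\mu_3).
\]
Define
\[
\Sw(s):=\neg(F\wedge\neg\St(s)),\qquad\gamma_{0,k}:=\neg(F\wedge\mu_k),\qquad
\gamma_{m+1,k}:=\gamma_{m,k}\to(\gamma_{m,k'}\vee\gamma_{m,k''}).
\]
So $\Sw(s)$ says, weakly, that the state is $s$ if $F$ holds. The remaining values of $\sigma$ are
\begin{align*}
f&:=F,\qquad e_0:=F\wedge\St((0,0)),\qquad e_1:=F\wedge\St((1,0)),\\
h&:=\exists s\,\Sw(s),\qquad t_\ta:=\exists s\,(\Sw(s)\wedge\tau(s)=\ta),\\
w&:=\exists s\,\big((\mu_1\to\Sw(s))\wedge(\mu_2\to\Sw(g_1s))\big),\\
p_k&:=\bigvee_{m\le M}\big(\exists s\,(\Sw(s)\wedge\rho(s)=m)\wedge\gamma_{m,k}\big),
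\end{align*}
and $\sigma(v_i^d):=\sigma(v_i)^{K_d}$. ``Item'' below refers to Theorem \ref{thm-self}. We first establish four facts in $\HA$, with $K=K_d$.

\smallskip
(a) \emph{$F\wedge\Sw(s)\to\St(s)$. Hence $\Sw(s)\wedge\Sw(s')\wedge s\ne s'\to\neg F$. Under $\neg F$, all $\Sw(s)$ and all $\gamma_{m,k}$ hold.} The first claim holds because $F$ provides a unique state and equality is decidable. The others are immediate.

\smallskip
(b) \emph{$\Sw(s)\to\Sw^K[g_ds]$.} The conclusion is a negation. Under $F$, use (a) and item 3. Under $\neg F$, item 4 gives $\neg F^K$.

\smallskip
(c) \emph{Each of $\mu_j$, $\kappa$, $\gamma_{m,k}$ is equivalent to its $K$-translation.} Lemma \ref{lem-numerals} gives $\mu_j\to\mu_j^K$. Assume $\mu_j^K$. By item 5, it suffices to treat the case in which $F$ holds. Then some $\mu_k$ with $k\le3$ holds, and so does $\mu_k^K$. By item 2 we have $\kappa^K$, so the translation of (C1) gives $j=k$.

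The sentences $\kappa$ and $\gamma_{0,k}$ and their translations are negations, so we may distinguish two cases. Under $\neg F$, use item 4. Under $F$ we have $\kappa$, $\kappa^K$ and $F^K$, and we use $\mu_k^K\lr\mu_k$. The claim for $\gamma_{m,k}$ follows by induction on $m$.

\smallskip
(d) \emph{$\Sw(s)\wedge\rho(s)=m\to(p_k\lr\gamma_{m,k})$, for $m\le M$.} Clearly $\gamma_{m,k}$ implies $p_k$. Conversely, suppose $\Sw(s')$, $\rho(s')=m'$ and $\gamma_{m',k}$. If $m'\ne m$, then $s'\ne s$, so (a) gives $\neg F$ and then $\gamma_{m,k}$.

\smallskip
Next we prove (C2)--(C8) in $\HA$. By Lemma \ref{lem-numerals}, computations of $\tau,\rho,g_1,g_2$ remain correct on the numerals of $K_d$.

For (C2), $F\to F^{K_d}$ holds by items 1 and 2. By (b), (c) and $g_1g_d=g_dg_1$, if $s$ witnesses $h$ or $w$, then the numeral of $g_ds$ witnesses its translation. (C3) follows from items 1--3, and (C4) follows from (a).

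For (C5), assume $\neg\neg e_0$. Then $\Sw(0)$, so $h$ holds. By (d), $p_k$ is equivalent to $\neg(F\wedge\mu_k)$. Since $\neg\neg F$ holds, this is equivalent to $\neg\mu_k$.

For (C6), we show that $s=0$ witnesses $w$. Assume $\mu_1$. As $\Sw(0)$ is a negation, we may remove the double negation from the antecedent of (C6). The case $e_0\wedge\mu_1$ gives $\Sw(0)$. The case $e_1\wedge\mu_2$ is impossible by (C1), since $F$ implies $\kappa$. In the same way $\mu_2$ implies $\Sw((1,0))$.

For (C7) and (C8), we may assume that the witness $s$ of $w$ or $h$ is good. Indeed, goodness is decidable. If $s$ is not good, then $\neg Q$ and so $\neg F$. Then by (a) the good pair $0$ is a witness as well.

Now (C7) holds with $\ta=\tau(s)$ and $\tb=\tau(g_1s)$. For (C8), take $\ta=\tau(s)$, $\tb=\tau(g_2s)$, $m=\rho(s)$ and $m'=\rho(g_2s)$. We have $t_\ta$, and (b) gives $t_\tb^2$. By (d), $p_k\lr\gamma_{m,k}$ for all $k$. By (b), the $K_2$-translation of (d), and (c), we have $p_k^2\lr\gamma_{m',k}$. Since $m'=m+1$ if $\ta$ is red and $m'=m$ otherwise, $p_k^2\lr P_{\ta,k}$ follows.

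Thus $\Box C$ is true. The formula $A$ is a propositional combination of $\kappa$, the $\mu_j$ and the basic variables. So (c) gives $\HA\vdash A^{K_d}\lr A^d$. Hence the simple translation $K_d$ interprets $\HA+A$ in $\HA+A^d$, and $A^d\rhd A$ is true.

Finally, each $\kappa\wedge\mu_j$ is consistent with $\PA$. For $k\le3$, the theory $\PA+E+\mu_k$ is consistent, being equivalent to $W+\mu_k$. By items 6 and 1, $\kappa\wedge\mu_k\wedge e_0$ is consistent with $\PA$. So $G$ is true. As $\HA$ is sound, $\Diamond G$ is true.
\end{proof}

\subsection{The reduction}
\begin{theorem}\label{thm-main}
Every set of formulas between $\IL(\HA,\HA)$ and $\IL(\HA,\nat)$ is $\Pi_2$-hard. For every sound recursively enumerable $U\supseteq\HA$, the logic $\IL(\HA,U)$ is $\Pi_2$-complete. In particular, the interpretability logic of $\HA$ is not recursively axiomatizable.
\end{theorem}
\begin{proof}
Let $\Phi_e:=\neg\Psi_{\Til_e}$, with $\Til_e$ as in Lemma \ref{lem-tiling}. If $W_e$ is finite, then $\Phi_e\notin\IL(\HA,\nat)$ by Theorem \ref{thm-til-sub}.

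Suppose that $W_e$ is infinite. Let $\sigma$ be any substitution, and let $n$ be the depth of $\sigma(p_1)$. No tiling of $\Til_e$ has at most $2n$ red tiles in its first column. By K\"onig's lemma there is a finite square at the origin for which the same is true of all its correct partial tilings. This finite fact is provable in $\ACA$. So Theorem \ref{thm-sub-til} gives $\ACA\vdash\sigma(\Phi_e)$, and by conservativity $\PA\vdash\sigma(\Phi_e)$. The sentence $\sigma(\Psi_{\Til_e})$ is equivalent in $\HA$ to a $\Sigma_3$-sentence. By Lemma \ref{lem-friedman}, $\HA\vdash\sigma(\Phi_e)$. Hence $\Phi_e\in\IL(\HA,\HA)$.

Thus $e\mapsto\Phi_e$ reduces the $\Pi_2$-complete set $\{e:W_e\text{ is infinite}\}$ to every set in the stated interval. If $U$ is recursively enumerable, then $\IL(\HA,U)$ is $\Pi_2$ by its definition.
\end{proof}

\section{Relative $\Sigma_1$-interpretability logics for $\HA$}
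Let $\CT$ be Church's Thesis and let $\MP$ be Markov's Principle for decidable formulas. We use two facts about Kleene realizability \cite[\S3.2]{Tro73}, both verifiable in $\PA$. For each theorem of $\HA+\CT+\MP$, the theory $\PA$ proves that it is realizable. For each $\Sigma_1$-formula, $\PA$ proves that it is realizable iff it holds. We also use the following known lemma, whose proof can be formalized in $\PA$.

\begin{lemma}[\cite{McC88,Vis06}]\label{lem-mccarty}
If $K$ interprets $\HA$ in $\HA+\varphi$, then $\HA+\CT+\MP+\varphi+\pi(\vec z)$ proves $\chi(\vec a)\lr\chi^K[\vec a]$ for every formula $\chi$.
\end{lemma}
\begin{proof}
It suffices to show that every $y\in\delta$ is a numeral. Equality in $K$ is decidable, so by $\MP$ it suffices to refute $\forall a\,\neg\nu(a,y)$. Under this assumption $\underline a<_Ky$ for all $a$. With $\eta$ as in Lemma \ref{lem-tennenbaum}, $\CT$ provides a machine which decides $\eta^K(\underline a,y)$ for all $a$. The last paragraph of the proof of that lemma now gives a contradiction.
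\end{proof}

\begin{theorem}\label{thm-sigma}
If $\varphi$ and $\psi$ are propositional combinations of $\Sigma_1$-sentences, then
\[
\HA\vdash(\varphi\rhd\psi)\lr\Box(\varphi\to\psi).
\]
\end{theorem}
\begin{proof}
From right to left, use the identity translation. For the other direction we may reason in $\ACA$, by Lemma \ref{lem-friedman}. Suppose that $K$ interprets $\HA+\psi$ in $\HA+\varphi$, and that $\HA\nvdash\varphi\to\psi$. Let $S_1,\dots,S_r$ be the $\Sigma_1$-sentences from which $\varphi$ and $\psi$ are built. A \emph{combination} is a propositional combination of them.

\emph{A finite countermodel.} Call a set of combinations \emph{prime} if it is consistent, is closed under consequence in $\HA$, and has the disjunction property. We build a finite tree whose nodes $\alpha$ carry prime sets $\Pi_\alpha$. The root $\alpha_0$ gets a prime set which contains $\varphi$ and omits $\psi$. Suppose that $\chi\to\chi'$ is a propositional subformula of $\varphi$ or $\psi$, and that neither it nor $\chi$ is in $\Pi_\alpha$. Then $\alpha$ gets a child whose prime set includes $\Pi_\alpha\cup\{\chi\}$ and omits $\chi'$. Each child has more of these subformulas than its parent, so the construction stops.

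Let $\alpha\Vdash S_i$ iff $S_i\in\Pi_\alpha$. On the subformulas of $\varphi$ and $\psi$, forcing then agrees with membership. So $\alpha_0\Vdash\varphi$ and $\alpha_0\nVdash\psi$. Now give each node $\alpha$ one more child, which is a copy of a maximal node above or equal to $\alpha$. This does not change forcing. In the new tree the root is not maximal, and every non-maximal node has a maximal child.

\emph{Classical theories for the nodes.} Let $X_\alpha$ be the conjunction of the $S_i\in\Pi_\alpha$, and let $Y_\alpha$ be the disjunction of the others. With $\beta$ ranging over the children of $\alpha$, define
\[
\chi_\alpha:=X_\alpha\to\Big(Y_\alpha\vee\bigvee_\beta\chi_\beta\Big),\qquad
\Theta_\alpha^n:=\PA_n+X_\alpha+\neg Y_\alpha+\{\Con(\Theta_\beta^m):\beta,\ m\le n\},
\]
and let $\Theta_\alpha:=\bigcup_n\Theta_\alpha^n$. By primeness and induction from the maximal nodes downwards, $\chi_\alpha\notin\Pi_\alpha$.

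Let $\Inc_\alpha^n$ be the $\Sigma_1$-sentence saying that $\Theta_\alpha^n$ is inconsistent. By Lemma \ref{lem-reflection}, $\PA$ proves
\[
\Inc_\alpha^n\wedge X_\alpha\to Y_\alpha\vee\bigvee_{\beta,\ m\le n}\Inc_\beta^m.
\]
By Lemma \ref{lem-friedman}, so does $\HA$. By induction, $\HA\vdash\Inc_\alpha^n\to\chi_\alpha$. Since $\HA\nvdash\chi_{\alpha_0}$, no $\Inc_{\alpha_0}^n$ is true. So $\Theta_{\alpha_0}$ is consistent.

\emph{Rigid theories.} Say that an $\N$-theory $\Gamma$ \emph{represents} $\alpha$ if:
\begin{enumerate}
\item[(i)] it contains exactly those combinations which are forced at $\alpha$;
\item[(ii)] $\Gamma^K=\Gamma$, for every choice of parameters in $\N$ for which $\Gamma$ supports $K$.
\end{enumerate}
We claim that for every non-maximal $\alpha$ and every $\N\models\Theta_\alpha$, the slash of some $\N$-theory represents $\alpha$. We use downward induction on $\alpha$.

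For a child $\beta$ of $\alpha$, form inside $\N$ the union $\Theta_\beta^*$ of those $\Theta_\beta^n$ that are consistent. It includes $\Theta_\beta$. In $\N$ it is consistent, and it is recursively enumerable, being either the whole union or one of its stages. We define an $\N$-theory $\Delta_\beta$ which represents $\beta$.

If $\beta$ is maximal, let $\Delta_\beta$ consist of all $\chi(\vec a)$ such that, in $\N$, the theory $\Theta_\beta^*$ proves that $\chi(\dot{\vec a})$ is realizable. This is an enumerable $\N$-theory containing $\CT$, $\MP$, $X_\beta$ and $\neg Y_\beta$. It decides every $S_i$ as $\beta$ does, so (i) holds. Lemma \ref{lem-mccarty} gives (ii).

If $\beta$ is not maximal, apply the arithmetized completeness theorem in $\N$ to $\Theta_\beta^*$. This gives a model $\N_\beta\models\Theta_\beta$ whose satisfaction relation is definable in $\N$, and in which $\N$ is definably embedded as an initial segment. By the induction hypothesis, some $\N_\beta$-theory represents $\beta$. Let $\Delta_\beta$ be its restriction to $\N$-sentences. It is an $\N$-theory, and it inherits (i) and (ii).

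Let $\Gamma:=\bigcap_\beta\Delta_\beta$. This theory is tame, because $\alpha$ has a maximal child. For $\Gamma'$, condition (i) follows by induction on combinations. At atoms we use $\N\models X_\alpha\wedge\neg Y_\alpha$ and Lemma \ref{lem-slash}; the other clauses of the slash are those of Kripke forcing. If $\Gamma'$ supports $K$, then so does each $\Delta_\beta$, and hence $\Gamma^K=\Gamma$. Theorem \ref{thm-commute} now gives (ii). This proves the claim.

Take $\N\models\Theta_{\alpha_0}$ and a slash $\Gamma'$ which represents $\alpha_0$. It contains $\varphi$, and hence $\exists\vec z\,\pi$. So it supports $K$ for some parameters in $\N$. Then $\psi\in(\Gamma')^K=\Gamma'$, which contradicts $\alpha_0\nVdash\psi$.
\end{proof}

For $A\in\mathcal L_\rhd$, let $A^\circ$ be obtained by replacing every subformula $B\rhd B'$ with $\Box(B\to B')$. Following \cite{Moj19}, let $\iHs\underline{\mathsf P}$ be the closure under modus ponens of $\iHs$ and all formulas $B\vee\neg B$. Let $\iHs\underline{\mathsf{SP}}$ be obtained by adding all formulas $\Box B\to B$ as well.

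\begin{corollary}\label{cor-sigma}
The logics $\ILS(\HA,\HA)$, $\ILS(\HA,\PA)$ and $\ILS(\HA,\nat)$ consist of those $A$ for which $A^\circ$ is a theorem of $\iHs$, $\iHs\underline{\mathsf P}$ and $\iHs\underline{\mathsf{SP}}$, respectively. All three are decidable.
\end{corollary}
\begin{proof}
Let $\sigma$ have $\Sigma_1$ values. Every $\sigma(B^\circ)$ is a propositional combination of $\Sigma_1$-sentences. In $\HA$, the operators $\Box$ and $\rhd$ respect provable equivalence. So Theorem \ref{thm-sigma} and induction on $A$ give $\HA\vdash\sigma(A)\lr\sigma(A^\circ)$. The three named systems are $\PLS(\HA,\HA)$, $\PLS(\HA,\PA)$ and $\PLS(\HA,\nat)$, and these are decidable \cite{AM18,Moj19}.
\end{proof}

\section{Conclusion}
Table \ref{table} collects the results. For the provability logics treated in \cite{Moj19}, the truth $\Sigma_1$-logic of $\HA$ is the hardest one. Theorem \ref{thm-main} and Corollary \ref{cor-sigma} show that this pattern breaks down once interpretability is added to the language.

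\begin{corollary}
Let $U$ and $U'$ be among $\HA,\PA,\nat$. There is no computable map $f$ such that, for all $A$, we have $A\in\IL(\HA,U)$ iff $f(A)\in\ILS(\HA,U')$.
\end{corollary}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Logic}&\textbf{Description}&\textbf{Complexity}&\textbf{Reference}\\\hline\hline
$\IL(\PA,\PA)$&$\mathsf{ILM}$&decidable&\cite{Ber90,Sha88,dJV90}\\\hline
$\ILS(\HA,\HA)$&$\{A:\iHs\vdash A^\circ\}$&decidable&Corollary \ref{cor-sigma}\\\hline
$\ILS(\HA,\PA)$&$\{A:\iHs\underline{\mathsf P}\vdash A^\circ\}$&decidable&Corollary \ref{cor-sigma}\\\hline
$\ILS(\HA,\nat)$&$\{A:\iHs\underline{\mathsf{SP}}\vdash A^\circ\}$&decidable&Corollary \ref{cor-sigma}\\\hline
$\IL(\HA,\HA)$&no r.e.\ axiomatization&$\Pi_2$-complete&Theorem \ref{thm-main}\\\hline
$\IL(\HA,\PA)$&no r.e.\ axiomatization&$\Pi_2$-complete&Theorem \ref{thm-main}\\\hline
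$\IL(\HA,\nat)$&no r.e.\ axiomatization&$\Pi_2$-hard&Theorem \ref{thm-main}\\\hline
\end{tabular}
\caption{Interpretability logics}\label{table}
\end{table}

Our argument leaves the following points open.

\begin{question}\leavevmode
\begin{enumerate}
\item What is the exact complexity of $\IL(\HA,\nat)$?
\item Is the fragment of $\IL(\HA,\HA)$ with a single occurrence of $\rhd$ decidable?
\item Does Theorem \ref{thm-main} hold for local interpretability? Our proof iterates one fixed pair of interpretations, and so uses that they interpret all of $\HA$.
\end{enumerate}
\end{question}

\end{document}
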